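\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\sD}{\mathscr D}
\newcommand{\sM}{\mathscr M}
\newcommand{\sP}{\mathscr P}
\newcommand{\sU}{\mathscr U}
\newcommand{\sV}{\mathscr V}
\newcommand{\fK}{\mathfrak K}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bU}{\mathbf U}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
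\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}

\title{\textbf{Projective Models of Brill--Noether General\\ K3 Surfaces of Genus 21}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meng showed that a general primitively polarized K3 surface of genus $21$ is the zero locus of a section of a rank-ten bundle on the quiver moduli space $N(3;3,4)$. We prove this for every Brill--Noether general surface, and in particular for every surface of Picard rank one. We also determine the exceptions in codimension one: they form exactly eighteen explicit Noether--Lefschetz divisors, no member of which is a zero locus. Any further exception lies in a subset of codimension at least two, contained in three other explicit divisors. The proof identifies two Borcherds products with polynomials of degrees $0$ and $30$ on the space of sections, and finds the embedding by a congruence for Chern classes on the Fourier--Mukai partner.
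\end{abstract}

\section{Introduction and main results}

\subsection{Historical background}

Let $\sM_g$ be the moduli space of complex K3 surfaces $S$ with a primitive ample class $h$ of square $2g-2$. For $g\in\{6,\dots,10,12,13,16,18,20\}$, Mukai described the general member of $\sM_g$ as the zero locus of a section of a vector bundle on a fixed Fano variety \cite{Muk88,Muk92,Muk06,Muk16}. Meng has recently found such models in genus $21$ \cite{Men26a} and in genus $15$ \cite{Men26b}.

A model obtained by proving that a family dominates $\sM_g$ says nothing about any given surface. For $g\in\{6,\dots,10,12\}$, Mukai announced that the surfaces which occur are the \emph{Brill--Noether general} ones \cite{Muk02}. These are defined by
\[
h^0(D)\,h^0(h-D)<g+1\qquad\text{for all }D\in\Pic(S)\setminus\{0,h\}.
\]
Greer, Li and Tian described the complementary Noether--Lefschetz divisors \cite{GLT}. Bayer, Kuznetsov and Macr\`i gave a complete proof for surfaces of Picard rank one in the same genera \cite[Theorem 1.3]{BKM}.

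In genus $21$, the main theorem of \cite{Men26a} applies to an unspecified dense open subset of $\sM_{21}$. By \cite[Theorem 1.1]{Men26b}, every surface of Picard rank one embeds in another quiver moduli space, $N(4;2,3)$, but equations for the image are only proposed there. The purpose of this article is to replace the generality assumption of \cite{Men26a} by a condition on the Picard lattice which is sharp in codimension one.

\subsection{Setup and statement of main results}

Let $X=N(3;3,4)$ be the twelve-dimensional moduli space of stable $3$-Kronecker modules of dimension vector $(3,4)$. Let $\cE,\cF$ be the duals of its universal bundles, of ranks $4$ and $3$, normalized by $\det\cE=\det\cF=L$. Put
\[
\cW=\cE\oplus\cF^{\oplus2},\qquad \bA=H^0(X,\cW),
\]
and let $\sU\subset\bA$ be the set of sections $\sigma$ whose zero scheme $Z(\sigma)$ is a smooth surface. By \cite{Men26a}, the assignment $\sigma\mapsto(Z(\sigma),L)$ is a smooth morphism $\sU\to\sM_{21}$, where we regard $\sM_{21}$ as a smooth Deligne--Mumford stack. We denote its open image by $\sM^X_{21}$.

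Let $\sD_{k,n}\subset\sM_{21}$ be the locus where $\Pic(S)$ has a primitive rank-two sublattice $\bZ h\oplus\bZ D$ with $D\cdot h=k$ and $D^2=n$. The loci used below are prime divisors, by Eichler's criterion (see \cite{GLT}). For $1\le k\le19$ we write $\sD_k=\sD_{k,n}$ with $n=2\lfloor k^2/80\rfloor$:
\[
\begin{array}{c|ccccc}
k=D\cdot h&1,\dots,8&9,\dots,12&13,14,15&16,17&18,19\\ \hline
n=D^2&0&2&4&6&8
\end{array}
\]
The discriminant $\Delta(D)=(D\cdot h)^2-40D^2$ is unchanged by $D\mapsto\pm D+mh$. It follows that
\begin{equation}\label{eq:union}
\sD:=\sD_1\cup\dots\cup\sD_{19}=\{(S,h):0<\Delta(D)<80\text{ for some }D\in\Pic(S)\}.
\end{equation}

\begin{thm}\label{thm:main}
The locus $\sM^X_{21}$ has the following properties.
\begin{enumerate}[(i)]
\item It is disjoint from $\sD_k$ for every $k\ne8$.
\item It contains every $(S,h)$ outside $\sD\cup\sD_{9,0}\cup\sD_{18,6}$.
\item It contains a dense open subset of each of $\sD_8$, $\sD_{9,0}$ and $\sD_{18,6}$.
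\end{enumerate}
In particular, the divisorial components of $\sM_{21}\setminus\sM^X_{21}$ are exactly the eighteen divisors $\sD_k$ with $k\neq8$.
\end{thm}

For every class $D$ occurring in these divisors, Riemann--Roch gives $h^0(D)h^0(h-D)\ge(2+\frac n2)(22-k+\frac n2)\ge26$. Part (ii) therefore has the following consequence.

\begin{corollary}\label{cor:BN}
Every Brill--Noether general polarized K3 surface of genus $21$, and in particular every one of Picard rank one, is isomorphic to $(Z(\sigma),L)$ for some $\sigma\in H^0(X,\cW)$.
\end{corollary}

The converse fails, since by (iii) a general surface with an elliptic pencil of degree $8$ or $9$ is a zero locus. We do not know whether $\sM_{21}^X$ is the entire complement of the eighteen divisors; see Section~\ref{sec:remark}.

Starting from a given surface, one would like to map it to $X$ using stable bundles $E,F$ with Mukai vectors $(4,h,5)$ and $(3,h,7)$. There are two difficulties:
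\begin{itemize}
\item Some choices of $E$ do not define a morphism to $X$ \cite[Section 6.3]{Men26a}. On a special surface this might happen for every $E$.
\item Even if the morphism exists, the sections vanishing on its image might have a zero locus of excess dimension.
\end{itemize}
For the first, we show that failure for every $E$ would lead to an impossible congruence between Chern numbers on the moduli space of the bundles $E$. For the second, we use two Borcherds products, of weights $24$ and $27$, to show that the residue $2$-form of $Z(\sigma)$ does not degenerate. The same products give part (i).

The idea of comparing Borcherds products with Mukai models is due to Ma \cite{Ma}. He identifies cusp forms with canonical forms on moduli spaces of pointed K3 surfaces, and uses a form of weight $24$ in genus $21$. Proposition~\ref{prop:poly} is a variant of his correspondence.

\subsection{Organization of the paper}

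Section~\ref{sec:prelim} collects the results we quote and constructs the two Borcherds products. Section~\ref{sec:tensors} attaches to a section $\sigma$ a rank-two sheaf on $\bP^2$ and studies the hypersurface where it fails to be locally free. Section~\ref{sec:excluded} proves Theorem~\ref{thm:main}(i). Section~\ref{sec:fm} finds a suitable bundle $E$, and Section~\ref{sec:models} proves parts (ii) and (iii). Projective spaces and projective bundles parameterize lines.

\section{Preliminaries on the quiver model and Borcherds products}\label{sec:prelim}

\subsection{The family of zero loci}

Let $U=\Hom(\cE,\cF)$ be the three-dimensional space of arrows. We write $\sigma=(f,\sigma_1,\sigma_2)$ with $f\in H^0(\cE)$ and $\sigma_i\in H^0(\cF)$, and we put $K_\sigma=Uf+\bC\sigma_1+\bC\sigma_2\subset H^0(\cF)$. The following facts are taken from \cite{Men26a}: see Lemma 3.1, Propositions 1.2, 3.2 and 5.5, Theorem 1.1, and their proofs.

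\begin{proposition}[Meng]\label{prop:meng}
The line bundle $L$ is ample, $\det\cW=K_X^{-1}$, and the following hold.
\begin{enumerate}[(a)]
\item $H^0(\cE)=\Sym^3U$, where $u^3$ is the vector of signed maximal minors of $u:\cE\to\cF$. Composition identifies $H^0(\cF)$ with the $15$-dimensional space $(U\otimes\Sym^3U)/\Sym^4U$.
\item The bundle $\cF$ is globally generated. The bundle $\cE$ is globally generated outside a five-dimensional subvariety $Z_{\deg}$, on which its evaluation map has rank $3$.
\item For $\sigma\in\sU$, the pair $(S,h)=(Z(\sigma),L)$ lies in $\sM_{21}$. The bundles $E=\cE|_S$ and $F=\cF|_S$ are simple, with Mukai vectors $(4,h,5)$ and $(3,h,7)$, and they are slope-stable for general $\sigma$. Moreover $\dim K_\sigma=5$ and
\[
H^0(E)=\Sym^3U/\bC f,\qquad H^0(F)=H^0(\cF)/K_\sigma,\qquad\Hom(E,F)=U.
\]
\item For $\sigma\in\sU$, the Kodaira--Spencer map $H^0(\cW|_S)\to H^1(T_S)$ has rank $19$. Its kernel $H^0(T_X|_S)$ is an extension of $\Ext^1(E,E)$ by $\mathfrak{sl}(U)$.
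\end{enumerate}
\end{proposition}

Let $G\subset GL(\bA)$ be the group generated by $\Aut(\cW)$ and $SL(U)$, and let $\mathfrak g$ be its Lie algebra. We have $\dim\bA=40$ and $\dim G=19$. For $\sigma\in\sU$, parts (c) and (d) identify $\bA/\mathfrak g\sigma$ with the $21$-dimensional space of first-order deformations of $(S,h,E)$.

Let $\mathcal Z\subset X\times\bA$ be the universal zero scheme. Each of its components has dimension at least $42$. By (b), it is a vector bundle of rank $30$ over $X\setminus Z_{\deg}$, and its part over $Z_{\deg}$ has dimension $36$. Hence $\mathcal Z$ is an integral local complete intersection.

Fix a trivialization of $K_X\otimes\det\cW$ and a constant volume form $d\sigma$ on $\bA$. Taking residues gives a $2$-form $\omega_\sigma$ on $Z(\sigma)$ for each $\sigma\in\sU$, with $\omega_{t\sigma}=t^{-10}\omega_\sigma$. By adjunction, $\omega_\sigma\wedge d\sigma$ extends to a generator of the dualizing sheaf of $\mathcal Z$.

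\subsection{Two quasi-pullbacks}

Write the K3 lattice as $\Lambda_0\oplus\langle e,e'\rangle$, where $\langle e,e'\rangle$ is a hyperbolic plane and $h=e+20e'$. Then $\Lambda:=h^\perp=\Lambda_0\oplus\bZ l$, with $l=20e'-e$. A modular form of weight $w$ is a holomorphic function of the period $\omega$ which is homogeneous of degree $-w$. Our forms transform by the character $\det$ of the stable orthogonal group of $\Lambda$.

Identify $l$ with a primitive vector of norm $40$ in $E_8$, orthogonal to exactly $2N>0$ roots. This embeds $\Lambda$ in $II_{2,26}=\Lambda_0\oplus E_8(-1)$. The quasi-pullback of Borcherds' form $\Phi_{12}$ is then a nonzero cusp form of weight $12+N$ and character $\det$. Its zero set is the union of the hyperplanes $r^\perp$, where $r$ runs over the $(-2)$-vectors of $II_{2,26}$ not orthogonal to $\Lambda$. See \cite{BKPS} and \cite[Section 6]{GHS}.

\begin{lemma}\label{lem:forms}
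There are cusp forms $\Phi_{24},\Phi_{27}$ of weights $24,27$ and character $\det$ with no zeros on $\sM_{21}\setminus\sD$. The form $\Phi_{24}$ vanishes on $\sD_k$ for all $k\neq8,15$, and $\Phi_{27}$ vanishes on $\sD_8$ and $\sD_{15}$.
\end{lemma}

\begin{proof}
Let $y\in\Lambda_0$, $x\in E_8$ and $k=x\cdot l$. The vector $y+x\in II_{2,26}$ and the class $D=y+ke'$ have the same projection $y+\frac k{40}l$ to $\Lambda\otimes\mathbb Q$, and $D\cdot h=k$, $D^2=y^2$. Every class has this shape modulo $h$. So the quasi-pullback vanishes at $(S,h)$ if and only if there are $D\in\Pic(S)\setminus\bZ h$ and $x\in E_8$ with
\[
x\cdot l=D\cdot h,\qquad |x|^2=D^2+2.
\]
(These conditions are preserved by $(D,x)\mapsto(D+h,x+l)$.) They give $0<\Delta(D)=80-\bigl(40|x|^2-(x\cdot l)^2\bigr)\le80$. Equality would produce a $(-2)$-class orthogonal to the ample class $h$. Thus all zeros lie in $\sD$.

We use the usual coordinates on $E_8$, which are all integral or all half-integral and have even sum. The vector $l=(6,1,1,1,1,0,0,0)$ is orthogonal to $24$ roots and defines $\Phi_{24}$. The lattice vectors $\frac12(a,\pm1,\dots,\pm1)$ with $a=1,3,5$ have norms $2,4,8$, and their products with $l$ take all integer values from $3a-2$ to $3a+2$. This covers $k=1,\dots,5,9,10,11,16,17$. The values $k=6,7,12,13,14,18,19$ are covered by
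\[
e_1+e_6,\quad e_1+e_2,\quad2e_1,\quad2e_1+e_2+e_6,\quad2e_1+e_2+e_3,\quad3e_1+e_6,\quad3e_1+e_2.
\]
The vector $l=(5,3,1,1,1,1,1,1)$ is orthogonal to $30$ roots and defines $\Phi_{27}$. For $k=8$ and $k=15$ take $x=e_1+e_2$ and $x=\frac12(3,3,1,1,1,1,1,1)$.
\end{proof}

\section{Tensors and rank-two bundles on the plane}\label{sec:tensors}

\subsection{Regular tensors}

By a \emph{tensor} we mean a linear map $m:U\otimes H\to V$ with $\dim H=9$ and $\dim V=10$. We call it \emph{regular} if it fits into an exact sequence of vector bundles on $\bP(U)$,
\begin{equation}\label{eq:T}
0\longrightarrow\cO(-3)\longrightarrow H\otimes\cO\xrightarrow{\ m\ }V\otimes\cO(1)\longrightarrow T\longrightarrow0 .
\end{equation}
The first arrow is a linear map $\alpha:\Sym^3U\to H$, defined up to a scalar, which we call the \emph{cofactor map}. The bundle $T$ has rank $2$, with $c_1(T)=7$ and $c_2(T)=15$. Taking cohomology in \eqref{eq:T} gives
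\begin{equation}\label{eq:cohT}
H^0(T(-3))\simeq\ker\alpha,\qquad H^0(T(-2))=H^2(\cO(-5)),\qquad H^{>0}(T(-2))=H^{>0}(T)=0 .
\end{equation}

\begin{lemma}\label{lem:types}
For a regular tensor, exactly one of the following holds.
\begin{enumerate}[(a)]
\item $T$ is stable and $\alpha$ is surjective.
\item $T$ is stable, and there is an exact sequence $0\to\cO(3)^{\oplus2}\to T\to\cO_\ell(1)\to0$ with $\ell$ a line. The quotient is uniquely determined by $T$.
\item There is an exact sequence $0\to\cO(4)\to T\to I_Y(3)\to0$ with $Y$ of length $3$.
\end{enumerate}
In cases (b) and (c) the map $\alpha$ is not surjective.
\end{lemma}

\begin{proof}
By \eqref{eq:cohT} we have $h^0(T(-3))\ge1$, with equality exactly when $\alpha$ is surjective. Suppose that $H^0(T(-4))=0$, so that $T$ is stable. A section gives $0\to\cO\to T(-3)\to I_Y(1)\to0$ with $Y$ of length $3$. If $Y$ is not collinear we are in case (a). If $Y$ lies on a line $\ell$, then $h^0(T(-3))=2$, and the evaluation map of $T(-3)$ has cokernel $\cO_\ell(-2)$. This is case (b).

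Otherwise let $a\ge0$ be maximal with $H^0(T(-4-a))\ne0$. We get $0\to\cO(a+2)\to T(-2)\to I_Y(1-a)\to0$, with $Y$ of length $3+a+a^2$. By \eqref{eq:cohT} we have $H^1(I_Y(1-a))=0$, which forces $a=0$.
\end{proof}

Let $\fK$ be the quotient stack of the scheme of regular tensors by the effective group of changes of bases in $U,H,V$. Let $\fK^\circ$ be its open part of type (a). A section $\sigma\in\bA$ with $\dim K_\sigma=5$ defines a tensor
\[
m_\sigma:U\otimes(\Sym^3U/\bC f)\longrightarrow H^0(\cF)/K_\sigma .
\]
Here $f$ is not a cube, so $u^3$ is a nonzero element of $\ker m_\sigma(u)$ for every $u\neq0$. Thus $m_\sigma$ is regular if and only if no $m_\sigma(u)$ with $u\ne0$ has rank at most $7$. Let $\bA^\circ\subset\bA$ be the open set of such sections.

\begin{lemma}\label{lem:K}
The stack $\fK$ is smooth, and $\fK\setminus\fK^\circ$ has codimension at least two. The assignment $\sigma\mapsto m_\sigma$ gives an isomorphism $[\bA^\circ/G]\simeq\fK^\circ$.
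\end{lemma}

\begin{proof}
Keep $U$ fixed. By Beilinson's theorem, tensors correspond to the objects $C\in D^b(\bP(U))$ with
\[
R\Gamma(C(-2))=0,\qquad R\Gamma(C(-1))=\bC^{10},\qquad R\Gamma(C(-3))=\bC^9[-1].
\]
These conditions are open. The object of a regular tensor is given by $T$ and a class in $\Ext^2(T,\cO(-3))=H^0(T)^*$, and the other groups $\Ext^i(T,\cO(-3))$ vanish by \eqref{eq:cohT}. Hence $m\mapsto T$ is a smooth morphism to the stack of bundles on $\bP(U)$.

In each case of Lemma~\ref{lem:types} we have $\Hom(T,T(-3))=0$. So the stack of bundles is smooth at $T$, of dimension $4c_2-c_1^2-4=7$. A bundle of type (b) is determined by $\ell$ and a pencil in $\Ext^1(\cO_\ell(-2),\cO)\simeq\bC^4$. These bundles form a substack of dimension at most $2+4-1=5$. Bundles of type (c) depend on at most $6+2$ parameters and have automorphism groups of dimension at least $4$. They form a substack of dimension at most $4$. This proves the first assertion.

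Let $m$ be of type (a), and write $\ker\alpha=\bC f$. Since $m(u\otimes\alpha(u^3))=0$, the tensor induces a map $\beta:H^0(\cF)\to V$. This map is surjective: otherwise $T$ would surject onto $\cO(1)$, whereas $c_2(T(-1))=9$. The cubic $f$ is not a cube, so $Uf$ is a three-dimensional subspace of the five-dimensional space $\ker\beta$. Choose $\sigma_1,\sigma_2$ spanning a complement. The resulting $\sigma$ is unique up to a unique element of $\Aut(\cW)$. This construction works in families and is inverse to $\sigma\mapsto m_\sigma$.
\end{proof}

\subsection{The hypersurface of irregular tensors}

Let $\bA'\subset\bA$ be the open set where $\dim K_\sigma=5$ and the plane cubic $f$ is smooth or irreducible and nodal. Its complement has codimension two. Such cubics have finite projective automorphism groups, and $\Aut(\cW)$ acts freely on $\bA'$. So $G$ acts on $\bA'$ with finite stabilizers. Let $R$ be the closure of $\bA'\setminus\bA^\circ$ in $\bA$; it is disjoint from $\bA^\circ$.

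\begin{proposition}\label{prop:degree}
The variety $R$ is an irreducible hypersurface of degree $30$.
\end{proposition}

\begin{proof}
A relation $\sum u_ig_i=0$ in $H^0(\cF)$, where $u_1,u_2,u_3$ is a basis of $U$, says that the $g_i$ are the partial derivatives of a quartic. For $\sigma\in\bA'$ the cubic $f$ is not a binary form. Hence $ug\in Uf$ with $u\neq0$ implies $g\in\langle f,u^3\rangle$.

Let $\widetilde R$ be the scheme of triples $(\sigma,[u],[g])$ with $\sigma\in\bA'$, $[u]\in\bP(U)$, $[g]\in\bP(\Sym^3U/\langle f,u^3\rangle)$ and $ug\in K_\sigma$. Its image is $\bA'\setminus\bA^\circ$. The last condition says that the line $\langle\sigma_1,\sigma_2\rangle$ in $\bP(H^0(\cF)/Uf)=\bP^{11}$ passes through the point $[ug]$. So $\widetilde R$ is smooth and irreducible of dimension $40+2+7-10=39$.

We claim that $\widetilde R\to R$ is generically injective. Up to $G$, a general point has $\sigma=(f,ug,\sigma_2)$ with $f,g,\sigma_2$ general. The points $[u'g']$ sweep out a subvariety of $\bP^{11}$ of dimension at most $9$, which a general line through $[ug]$ meets nowhere else. So it suffices to consider a relation $ug=u'g'+u''f$ with $u'$ not proportional to $u$. If $u,u',u''$ form a basis, the nets of polar conics of $f$ and $g$ meet. If they do not, the pencil $\langle f,g\rangle$ contains a binary cubic. Neither happens for general $f$ and $g$, which proves the claim.

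Now take a general line $\bP^1\subset\bP(\bA)$, and let $t,\zeta$ be the hyperplane classes on $\bP^1\times\bP(U)$. The tensors $m_\sigma$ define a morphism of bundles of ranks $8$ and $10$,
\[
\frac{\Sym^3U\otimes\cO}{\cO(-t)\oplus\cO(-3\zeta)}\longrightarrow\frac{H^0(\cF)\otimes\cO}{\cO(-t)^{\oplus5}}\otimes\cO(\zeta).
\]
By the preceding paragraphs and Porteous' formula, $\deg R$ is the coefficient of $t\zeta^2$ in
\[
(1+\zeta)^{15}(1+\zeta-t)^{-5}(1-t)(1-3\zeta).
\]
The coefficient of $t$ is $(4+35\zeta+135\zeta^2)(1-3\zeta)$, so $\deg R=135-105=30$.
\end{proof}

\begin{proposition}\label{prop:pencil}
A general $\sigma\in R$ lies in $\sU$, and $Z(\sigma)$ carries a class $D$ with $D^2=0$ and $1\le D\cdot h\le8$.
\end{proposition}

\begin{proof}
Fix a basis $u,u',u''$ of $U$ and take $\sigma=(f,ug,\sigma_2)$ with $f,g,\sigma_2$ general. Let $Y\subset\bP(\cE)$ parameterize the lines killed by $u$, and let $\mathcal N\subset\cE$ be the tautological line bundle on $Y$. On the representation space of the quiver, $u,u',u''$ are independent generic $3\times4$ matrices. Hence $Y$ is smooth of dimension $12$, and the locus $\{u^3=0\}\subset X$ has dimension at most $10$. For the same reason, the degeneracy locus $Y'\subset Y$ of $(u',u''):\mathcal N^{\oplus2}\to\cF$ has dimension at most $10$.

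The equations $f=\sigma_2=0$ impose six conditions at a point of $Z_{\deg}$, so $Z(\sigma)$ avoids $Z_{\deg}$. The equations $f=g=\sigma_2=0$ impose eleven conditions at any other point. So $u^3$ and $g$ have no common zero on $Z(\sigma)$.

Let $\widetilde S\subset Y$ be the zero scheme of the section $(f,g,\sigma_2)$ of $\cE\oplus(\cE/\mathcal N)\oplus\cF$. By Bertini's theorem it is smooth of dimension two and meets $Y'$ in a finite set. We check that it maps isomorphically to $Z(\sigma)$. Where $u^3\neq0$, we have $Y=X$ and $\cE/\mathcal N\simeq\cF$. Where $g\ne0$, the condition $g\in\mathcal N$ defines a section of $\bP(\cE)\to X$, on which $Y$ is cut out by $ug=0$. Finally $Z(\sigma)$ is nonempty because $c_{10}(\cW)\neq0$. Thus $\sigma\in\sU$.

On $S=Z(\sigma)$, the line bundle $\mathcal N=\cO(D)$ is generated by the two sections $u^3$ and $g$. They are independent in $H^0(E)$, so $D^2=0$ and $D\cdot h>0$. Since $\widetilde S\cap Y'$ is finite, there is an exact sequence
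\[
0\longrightarrow\cO(D)^{\oplus2}\longrightarrow F\longrightarrow I_Z(h-2D)\longrightarrow0
\]
with $Z$ finite. From $\chi(F)=10$ we obtain $\operatorname{length}Z=16-2D\cdot h$.
\end{proof}

\section{The eighteen excluded divisors}\label{sec:excluded}

Let $\sP\to\sM_{21}$ be the relative moduli space of Gieseker-semistable sheaves with Mukai vector $(4,h,5)$. Their rank $4$ and Euler characteristic $9$ are coprime, so they are Gieseker-stable and each fibre is a fine moduli space. By Mukai's theory \cite{Muk87}, \cite[Chapters 10 and 16]{Huy}, this morphism is smooth and proper with K3 fibres, and universal sheaves induce Hodge isometries of Mukai lattices. In particular $\sP$ is irreducible of dimension $21$.

A $2$-form $\omega\neq0$ on $S$ determines a top-degree covector $\kappa(\omega)$ on the period domain. It is homogeneous of degree $19$ in $\omega$ and transforms by $\det$. For a simple sheaf $E$, the form $\omega$ also determines Mukai's symplectic form $\nu(\omega)$ on $\Ext^1(E,E)$. For a modular form $\Phi$ of weight $w$ and character $\det$, put
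\[
\Omega_\Phi(\omega)=\Phi(\omega)\,\kappa(\omega)\wedge\nu(\omega).
\]
This is a top-degree covector on the deformation space of $(S,h,E)$. It is independent of the marking and homogeneous of degree $20-w$ in $\omega$.

Let $\vol$ be the $21$-form on $\bA$ obtained by contracting $d\sigma$ with a basis of $\mathfrak g$. We define a holomorphic function $P_\Phi$ on $\sU$ by
\begin{equation}\label{eq:P}
\Omega_\Phi(\omega_\sigma)=P_\Phi(\sigma)\,\vol .
\end{equation}
It vanishes at $\sigma$ if and only if $\Phi$ vanishes at $Z(\sigma)$.

\begin{proposition}\label{prop:poly}
If $\Phi$ is a cusp form of weight $w\ge24$, then $P_\Phi$ extends to a homogeneous polynomial of degree $10(w-24)$ on $\bA$.
\end{proposition}

\begin{proof}
The group $G$ multiplies $\omega_\sigma$ and $\vol$ by characters, so $P_\Phi$ is semi-invariant. Under $\sigma\mapsto t\sigma$, the left side of \eqref{eq:P} has degree $10(w-20)$ and $\vol$ has degree $40$. So $P_\Phi$ is homogeneous of degree $10(w-24)$. By Hartogs' theorem it remains to extend $P_\Phi$ holomorphically to $\bA'$.

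Put $\|\omega\|^2=\int_S\omega\wedge\overline\omega$. The measure
\[
\|\omega\|^{2(w-20)}|\Omega_\Phi(\omega)|^2=\bigl(|\Phi(\omega)|^2\|\omega\|^{2w}\bigr)\cdot\frac{|\kappa(\omega)|^2}{\|\omega\|^{38}}\cdot\frac{|\nu(\omega)|^2}{\|\omega\|^2}
\]
on $\sP$ does not depend on $\omega$. The first factor is bounded because $\Phi$ is a cusp form. The second is the invariant measure on $\sM_{21}$, which has finite volume. The third has the same mass on every fibre, because $\nu(\omega)$ is a fixed multiple of the image of $\omega$ under Mukai's isometry. Hence the total mass is finite.

Let $\sigma_0\in\bA'$. Its stabilizer is finite, so there is an affine $21$-plane through $\sigma_0$ transverse to its orbit. Let $\Sigma$ be a small ball around $\sigma_0$ in this plane, on which $\vol$ has no zeros. The plane maps to $\sP$ by a generically finite rational map, so
\[
\int_{\Sigma\cap\sU}|P_\Phi|^2\,\|\omega_\sigma\|^{2(w-20)}\,|\vol|^2<\infty .
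\]
Fix a K\"ahler metric on $X$. The pointwise norm of $\omega_\sigma$ is the inverse of the norm of the tenth exterior power of the derivative of $\sigma$. This derivative is bounded for $\sigma\in\Sigma$, and the volume of $Z(\sigma)$ is constant. Thus $\|\omega_\sigma\|$ is bounded below, and $P_\Phi$ is square-integrable on $\Sigma$. A square-integrable holomorphic function extends across a proper analytic subset. By semi-invariance, $P_\Phi$ then extends to a neighbourhood of $\sigma_0$ in $\bA$.
\end{proof}

We write $\Omega_w$ and $P_w$ for the objects attached to $\Phi_w$, $w=24,27$.

\begin{corollary}\label{cor:excluded}
The polynomial $P_{24}$ is a nonzero constant, and $P_{27}$ is an equation of $R$. The locus $\sM_{21}^X$ meets $\sD_8$ and is disjoint from $\sD_k$ for $k\neq8$.
\end{corollary}

\begin{proof}
The two polynomials are nonzero, of degrees $0$ and $30$. So $\Phi_{24}$ has no zeros on $\sM_{21}^X$, which excludes $\sD_k$ for $k\neq8,15$.

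Consider the class $D$ of Proposition~\ref{prop:pencil}. If $D\cdot h\le7$, or if $\bZ h\oplus\bZ D$ were not primitive, the surface would have a class with $0<\Delta<64$. It would then lie on one of the divisors just excluded. Therefore the general member of $R$ maps to $\sD_8$, and $P_{27}$ vanishes on $R$. By Proposition~\ref{prop:degree} it is an equation of $R$.

If the preimage of $\sD_{15}$ in $\sU$ were nonempty, it would be a divisor on which $P_{27}$ vanishes, hence equal to $R\cap\sU$. This divisor would map into $\sD_8\cap\sD_{15}$, contradicting the smoothness of $\sU\to\sM_{21}$.
\end{proof}

\section{The Fourier--Mukai partner}\label{sec:fm}

Throughout this section $(S,h)\notin\sD$, and $M$ denotes the fibre of $\sP$ over $(S,h)$.

\subsection{Stable bundles in arbitrary Picard rank}

We first extend some results of \cite[Section 6]{Men26a} beyond Picard rank one. From now on, stable means slope-stable. For a torsion-free sheaf with Mukai vector $(r,c,s)$ we write $k=c\cdot h$ for its degree and $\mu=k/r$ for its slope. Its \emph{factors} are the stable torsion-free subquotients in a refinement of its Harder--Narasimhan filtration.

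A stable sheaf satisfies $v^2=c^2-2rs\ge-2$, and it is determined by $v$ if equality holds. If moreover $c\notin\bZ h$, then $\Delta(c)\ge80$ by \eqref{eq:union} and the Hodge index theorem. In that case we obtain
\begin{equation}\label{eq:bog}
s\le\frac{k^2}{80r}=\frac{k\mu}{80}.
\end{equation}
In particular, \eqref{eq:bog} holds for every stable sheaf with $0<k<40$.

\begin{lemma}\label{lem:bundles}
There is a unique stable bundle $F$ with $v(F)=(3,h,7)$, and every $E\in M$ is a stable bundle. The bundles $E$ and $F$ are globally generated and have no higher cohomology. Moreover $R\Hom(E,F)=\bC^3$.
\end{lemma}

\begin{proof}
A semistable sheaf $F$ exists by specialization from the general surface, and it is stable since $\gcd(3,40)=1$. If $E\in M$ were not stable, its factors would satisfy $s\le5r/4$ by \eqref{eq:bog}. The inequality would be strict because $r<4$, contradicting $s(E)=5$. The bound $v^2\ge-2$ for the double duals shows that $E$ and $F$ are locally free.

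Let $A$ be $E$, $F$, or a subsheaf of colength one in either, and write $v(A)=(r,h,s)$. Then $r(s+1)\ge20$ and $H^2(A)=0$. Suppose that $H^1(A)\neq0$. There is then a nonsplit extension $0\to\cO_S\to B\to A\to0$. The sheaf $B$ is not stable, because $v(B)^2<-2$, and its factors have slopes at most $40/r$. Their slopes are also positive. Indeed, a stable quotient $Q$ of slope at most $0$ would contain $\cO_S$, and $Q/\cO_S$ would be a quotient of $A$ of degree $0$. This forces $Q=\cO_S$ and splits the extension. So \eqref{eq:bog} applies to all factors, and they do not all have slope $40/r$. Summing gives $s+1<20/r$, a contradiction. Thus $H^1(A)=0$ for all such $A$, which also proves global generation.

We have $\chi(E,F)=3$ and $\Hom(F,E)=0$, so it remains to show that every extension $0\to E\to B\to F\to0$ splits. The additive function $\delta=40s-13k+80r$ vanishes on $E$ and $F$. The factors of $B$ have $10\le\mu\le40/3$. For a factor with $c\notin\bZ h$, inequality \eqref{eq:bog} gives $\delta\le\frac r2(\mu-10)(\mu-16)\le0$. Any other factor has $(r,c)=(3,h),(4,h),(6,2h)$ or $(7,2h)$, and $v^2\ge-2$ gives $\delta\le0,0,-40,-40$ respectively. Hence $\delta=0$ on every factor. The first factor has slope greater than $10$, so it has Mukai vector $(3,h,7)$. It is therefore isomorphic to $F$, and it splits the extension.
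\end{proof}

We call $E\in M$ \emph{regular} if every nonzero $u:E\to F$ is generically surjective and has $h^0(\ker u)=1$. In that case $H^0(\ker u)$ is spanned by the vector of maximal minors of $u$, which is cubic in $u$. So the tensor
\[
m_E:\Hom(E,F)\otimes H^0(E)\longrightarrow H^0(F)
\]
is regular, and its cofactor map $\alpha_E$ sends $u^3$ to this vector of minors.

\begin{lemma}\label{lem:regular}
A general $E\in M$ is regular. If $(S,h)\notin\sD_{9,0}\cup\sD_{18,6}$, then every $E\in M$ is regular.
\end{lemma}

\begin{proof}
We first show that rank-one subsheaves of $F$ have degree at most $10$. A saturated one of degree $11,12,13$ would have $s\le1,1,2$ respectively, by \eqref{eq:bog}. If its quotient is stable, the quotient has $s\le5,4,4$. Otherwise the quotient has two factors of degree $14$ or $15$, and $s\le4$. In all cases the total is less than $s(F)=7$.

Let $u\ne0$ have image $I$ and kernel $N$. Since $\mu(I)>10$, the rank of $I$ is at least $2$.

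Suppose that $I$ has rank $2$. Then $I$ is stable of degree $k\in\{21,\dots,26\}$, and $s(I)\le2,3,3,3,3,4$ respectively. The sheaf $N$ is either stable or has two factors of degrees between $5$ and $9$. In both cases $s(N)\le2$, and $s(N)\le1$ for $k\ge23$. As $s(I)+s(N)=5$, we get $k=22$ or $k=26$. If $k=26$, the saturation of $I$ in $F$ has $s\le4$ and its quotient has $s\le2$, which is impossible. So $k=22$, $s(I)=3$ and $s(N)=2$. The bounds $v(I)^2\ge-2$ and $\Delta\ge80$ give $c_1(I)^2=10$. Thus $c_1(N)$ has degree $18$ and square $6$, and $v(I)^2=v(N)^2=-2$. Either $N$ is stable, or it contains a line bundle of degree $9$ and square $0$.

Suppose that $I$ has rank $3$ and $h^0(N)\ge2$. The line bundle $N$ has degree at most $9$. Its moving part $D$ satisfies $D^2\ge0$ and $\Delta(D)\ge80$, so $D\cdot h=9$ and $D^2=0$. This proves the second assertion.

Whenever $E$ contains a line bundle $\cO(D)$ of degree $9$ and square $0$, the quotient is torsion-free with $v^2=-2$. It is stable, since its quotients of rank one or two have slope at least $21/2>31/3$. So every irregular $E$ is an extension of two stable sheaves with $v^2=-2$, taken from a finite list. Such $E$ lie in finitely many unirational subvarieties, which cannot cover the K3 surface $M$.
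\end{proof}

\subsection{Surjectivity of the cofactor map}

\begin{proposition}\label{prop:surj}
If every $E\in M$ is regular, then $\alpha_E$ is surjective for general $E\in M$.
\end{proposition}

\begin{proof}
Let $\mathscr E$ be a universal bundle on $S\times M$, and put $h'=c_1(\mathscr E|_{\{x\}\times M})$. Let $\sV$ and $\bU$ be the bundles on $M$ with fibres $H^0(E)$ and $\Hom(E,F)$. Twisting $\mathscr E$ by a line bundle from $M$ changes $c_1(\sV)-2h'$ by the class of that line bundle. So we may assume $c_1(\sV)=2h'$.

The Fourier--Mukai isometry sends $(0,0,1)$ to a vector $(4,h',a)$, and $(1,0,1)$ to $v(\sV)=(9,2h',b)$. Hence
\[
h'^2=8a,\qquad4h'^2-18b=-2,\qquad2h'^2-9a-4b=-1,
\]
which gives $a=5$, $b=9$ and $h'^2=40$. The isometry also sends $v(E^*)$ to $(0,0,1)$ and $v(F^*)$ to $v(\bU^*)$. Since $v(F^*)=v(E^*)-(1,0,1)+3(0,0,1)$, we obtain
\[
\ch(\sV)=9+2h',\qquad c_1(\bU)=-h' .
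\]
On $\pi:\bP(\bU)\to M$, with $\zeta=c_1(\cO(1))$, the sequences \eqref{eq:T} form an exact sequence of bundles
\[
0\longrightarrow\cO(h'-3\zeta)\longrightarrow\sV\longrightarrow H^0(F)\otimes\cO(\zeta)\longrightarrow\cT\longrightarrow0 .
\]
The twist by $h'$ comes from $\Lambda^3\mathscr E^*=\mathscr E\otimes(\det\mathscr E)^{-1}$. It follows that
\begin{equation}\label{eq:cT}
c_1(\cT)=7\zeta-h',\qquad c_2(\cT)=15\zeta^2-4h'\zeta .
\end{equation}
We must show that the general tensor $m_E$ is not of type (b) or (c).

If it is of type (c), then by semicontinuity every $m_E$ is. Then $\mathcal L=\pi_*\cT(-4\zeta)$ is a line bundle. By \eqref{eq:cohT} we have $\pi_*\cT(-2\zeta)=\Sym^2\bU\otimes\det\bU\otimes\cO(h')=\Sym^2\bU$. The multiplication map $\mathcal L\otimes\Sym^2\bU^*\to\Sym^2\bU$ is injective on fibres, hence an isomorphism. Thus $3c_1(\mathcal L)=-4h'$. Squaring gives $9c_1(\mathcal L)^2=640$, which is impossible.

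If it is of type (b), the quotient $T\to\cO_\ell(1)$ determines a plane in $\Hom(E,F)$ and a one-dimensional quotient of $H^0(F)$, for general $E$. On a smooth projective birational model $\widetilde M\to M$, these extend to a rank-two subbundle $\bU_2\subset\bU$ and a quotient line bundle $H^0(F)\otimes\cO\to\cO(\xi)$. On $\bP(\bU_2)$ the composite $\sV\to\cO(\zeta+\xi)$ vanishes generically, hence everywhere. So $\cT$ surjects onto $\cO(\zeta+\xi)$ there, and \eqref{eq:cT} gives
\[
0=c_2(\cT(-\zeta-\xi))=9\zeta^2-(3h'+5\xi)\zeta+\xi^2+h'\xi .
\]
The cohomology of $\bP(\bU_2)$ is free over $H^*(\widetilde M,\bZ)$ with basis $1,\zeta$, and $\zeta^2=-c_1(\bU_2)\zeta-c_2(\bU_2)$. Therefore
\[
3h'+5\xi=-9c_1(\bU_2),\qquad\xi^2+h'\xi=9c_2(\bU_2).
\]
The first equation gives $\xi\equiv3h'\pmod9$. The second then says that $9$ divides $12h'^2=480$, which is false.
\end{proof}

\section{Projective models}\label{sec:models}

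\subsection{The tensor map is \'etale}

Let $\sP^{\mathrm{reg}}\subset\sP$ be the open set of triples $(S,h,E)$ with $(S,h)\notin\sD$ and $E$ regular. By Lemma~\ref{lem:bundles} the tensors $m_E$ vary in families, so they define a morphism $\rho:\sP^{\mathrm{reg}}\to\fK$.

\begin{proposition}\label{prop:etale}
The morphism $\rho$ is birational and \'etale.
\end{proposition}

\begin{proof}
For general $\sigma$, the triple $(Z(\sigma),L,\cE|_{Z(\sigma)})$ lies in $\sP^{\mathrm{reg}}$ and has tensor $m_\sigma$, by Proposition~\ref{prop:meng}. In view of Lemma~\ref{lem:K}, this gives a rational section of $\rho$. Both sides are irreducible of dimension $21$, so $\rho$ is birational.

The forms $\Omega_{24}(\omega)$ and $\Omega_{27}(\omega)$ have degrees $-4$ and $-7$ in $\omega$. Hence
\[
\tau=\Omega_{24}^{\otimes7}\otimes\Omega_{27}^{\otimes-4}
\]
is a well-defined tricanonical form on $\sP^{\mathrm{reg}}$. It has neither zeros nor poles, by Lemma~\ref{lem:forms}. Let $\tau'$ be the rational tricanonical form on $\fK$ with $\rho^*\tau'=\tau$. Its pullback to $\bA^\circ$ is $P_{24}^7P_{27}^{-4}\vol^{\otimes3}$, and $P_{27}$ has no zeros on $\bA^\circ$ by Corollary~\ref{cor:excluded}. So $\tau'$ is regular on $\fK^\circ$. By Lemma~\ref{lem:K} it is regular on all of $\fK$.

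The pullback of the regular form $\tau'$ vanishes nowhere, so the Jacobian determinant of $\rho$ vanishes nowhere. (After base change to the scheme of regular tensors, $\rho$ is a morphism between smooth spaces of equal dimension, and we take its Jacobian there.)
\end{proof}

\subsection{Identification with the zero locus}

\begin{proposition}\label{prop:model}
Let $(S,h,E)\in\sP^{\mathrm{reg}}$, and suppose that $\alpha_E$ is surjective. Then there are a section $\sigma_0\in\sU$ and an isomorphism $S\simeq Z(\sigma_0)$ under which $\cE$ and $\cF$ restrict to $E$ and $F$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:K} we can identify $m_E$ with $m_{\sigma_0}$ for some $\sigma_0\in\bA^\circ$. In particular $U=\Hom(E,F)$. Since $\alpha_E$ is surjective and $E$ is globally generated, the four maximal minors of the Kronecker module $U\otimes F_x^*\to E_x^*$ are linearly independent cubics, for every $x\in S$.

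An unstable module has a submodule of dimension vector $(a,a)$ with $1\le a\le3$. In adapted bases one of its maximal minors is then zero. So all our modules are stable, and they define a morphism $\phi:S\to X$. As $\det E=\det F$, we have $\phi^*\cE=E$ and $\phi^*\cF=F$. The morphism $\phi$ is finite because $\phi^*L=h$ is ample. By the construction of $\sigma_0$, it factors through the scheme $Z(\sigma_0)$.

By Proposition~\ref{prop:etale}, this construction extends over a small ball $B\subset\bA^\circ$ around $\sigma_0$. We obtain a smooth family of K3 surfaces $\mathcal S\to B$, none of which lies in $\sD$, and a finite $B$-morphism $\phi:\mathcal S\to\mathcal Z_B$. Since $\rho$ is birational, $\phi$ is an isomorphism over the complement of a proper analytic subset of $B$. As $\mathcal Z$ is integral, $\phi$ is the normalization of $\mathcal Z_B$.

Let $\omega$ generate the relative canonical bundle of $\mathcal S\to B$. Over that complement, write $\phi^*\omega_\sigma=c(\sigma)\,\omega$. By \eqref{eq:P},
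\[
\frac{P_{27}(\sigma)}{P_{24}}=\frac{\Phi_{27}(\omega_\sigma)}{\Phi_{24}(\omega_\sigma)}=c(\sigma)^{-3}\,\frac{\Phi_{27}(\omega)}{\Phi_{24}(\omega)} .
\]
The first and last fractions are units on $B$, by Corollary~\ref{cor:excluded} and Lemma~\ref{lem:forms}. Hence $c$ extends to a unit on $B$. So the generator $\omega_\sigma\wedge d\sigma$ of the dualizing sheaf $\omega_{\mathcal Z_B}$ is a regular form on $\mathcal S$.

By duality for finite morphisms, $\phi_*\omega_{\mathcal S}=\mathfrak c\cdot\omega_{\mathcal Z_B}$, where $\mathfrak c$ is the conductor ideal. Thus $\mathfrak c$ is the unit ideal, and $\phi:\mathcal S\to\mathcal Z_B$ is an isomorphism. Its fibre over $\sigma_0$ is the required isomorphism $S\simeq Z(\sigma_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i), and part (iii) for $\sD_8$, follow from Corollary~\ref{cor:excluded} because $\sM^X_{21}$ is open. Part (ii) follows from Lemma~\ref{lem:regular} and Propositions~\ref{prop:surj} and~\ref{prop:model}.

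Let $\sD'$ be $\sD_{9,0}$ or $\sD_{18,6}$. Its general member lies outside $\sD$. By Lemma~\ref{lem:regular}, its preimage in $\sP^{\mathrm{reg}}$ is a nonempty divisor. By Lemma~\ref{lem:K} and Proposition~\ref{prop:etale}, the locus in $\sP^{\mathrm{reg}}$ where $\alpha_E$ is not surjective has codimension at least two. So Proposition~\ref{prop:model} applies to some triple lying over $\sD'$, and $\sD'$ meets $\sM_{21}^X$.
\end{proof}

\subsection{Remark on the remaining surfaces}\label{sec:remark}

Theorem~\ref{thm:main} decides whether $(S,h)$ is a zero locus, except on a closed subset of codimension at least two contained in $\sD_8\cup\sD_{9,0}\cup\sD_{18,6}$. On these divisors some bundles $E$ may be irregular. The sheaf $\cT$ then need not be locally free, and the congruence in Proposition~\ref{prop:surj} no longer applies. We have not shown that the special members of these divisors are zero loci whenever they avoid the eighteen excluded divisors, and we know of no counterexample.

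\end{document}
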